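\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\hs}{\mathcal H}
\newcommand{\g}{\mathscr G}
\newcommand{\J}{\mathcal J}
\newcommand{\Gm}{\Gamma_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Area quasi-minimizing partitions with a graphical constraint:\\ sharp partial regularity in every dimension}
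\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic partitions of a half-space into two phases and a void which quasi-minimize a weighted interfacial area, under the constraint that the two phases fill the subgraph of a function $h$. The regularity theory for this model, due to Bonacini and Cristoferi, was limited to the plane. In every dimension $n\ge2$ we prove that $h$ is of class $C^{1,\alpha}$, for all $\alpha<1$, outside a closed set of zero $(n-\frac32)$-dimensional Hausdorff measure, and that this exponent is optimal. The result holds up to the substrate unless both phases wet it, in which case it can fail there. For $n=2$ we show that above the substrate the interfaces are $C^{1,1}$ curves with finitely many triple junctions, at which Young's law holds up to a reaction force on vertical walls.
\end{abstract}

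\section{Introduction}

This paper concerns the regularity of minimizers in the model for two-phase thin films introduced by Bonacini and Cristoferi \cite{BC}. A film made of two phases rests on a flat substrate, each interface is penalized by its area with its own surface tension, and the film as a whole has to be the subgraph of a function. Such a constraint is familiar from epitaxial growth \cite{FFLM,DP}; the motivation in \cite{BC} comes from diblock copolymers.

Without the constraint, the regularity of minimizing partitions is a classical subject \cite{Mas,Mor,Leo}. With it, most local modifications are no longer admissible. In \cite{BC} existence is proved in every dimension, and partial regularity is obtained for $n=2$ through an interior ball condition, a planar technique going back to \cite{CL}. Regularity in higher dimensions, the finer structure in the plane, and Young's law at triple points are listed there as open problems. We are not aware of later progress on them, and we address all three.

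\subsection{The model}
Let $n\ge2$, $m:=n-1$, and let $\T:=\R^m/L\mathbb Z^m$ with $L>0$. Points of $\T\times\R$ are written $z=(x,y)$. We set $H:=\{y>0\}$, and $S:=\{y\le0\}$ is the substrate. A \emph{configuration} is a pair $(A,B)$ of disjoint sets of finite perimeter with
\[
A\cup B=\Omega:=\{0<y<h(x)\}\qquad\text{for some }h\in BV(\T),\ h\ge0.
\]
We write $E:=\Omega\cup S$ and $V:=H\setminus\Omega$. The interfaces in $H$ are
\[
\Gamma^A:=\partial^*A\cap\partial^*V,\qquad \Gamma^B:=\partial^*B\cap\partial^*V,\qquad \Gamma^{AB}:=\partial^*A\cap\partial^*B,
\]
and $S^A,S^B,S^V$ are the parts of $\{y=0\}$ in contact with $A,B,V$. The surface tensions $\sigma_A,\sigma_B,\sigma_{AB},\sigma_{AS},\sigma_{BS},\sigma_S$ are positive. As in \cite[Theorem~1.1]{BC}, we always assume
\begin{equation}\label{eq:tri}
|\sigma_A-\sigma_B|<\sigma_{AB}<\sigma_A+\sigma_B.
\end{equation}
The relaxed surface energy found in \cite[Theorem~3.1]{BC} is then
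\[
\g(A,B):=\sigma_A\hs^m(\Gamma^A)+\sigma_B\hs^m(\Gamma^B)+\sigma_{AB}\hs^m(\Gamma^{AB})
+s_A\hs^m(S^A)+s_B\hs^m(S^B)+s_V\hs^m(S^V),
\]
where
\begin{gather*}
s_A:=\min\{\sigma_{AS},\sigma_{BS}+\sigma_{AB}\},\qquad s_B:=\min\{\sigma_{BS},\sigma_{AS}+\sigma_{AB}\},\\
s_V:=\min\{\sigma_S,\sigma_{AS}+\sigma_A,\sigma_{BS}+\sigma_B\}.
\end{gather*}
A configuration is a \emph{quasi-minimizer}, with constant $\Lambda>0$, if
\begin{equation}\label{eq:qm}
\g(A,B)\le\g(A',B')+\Lambda\bigl(|A\triangle A'|+|B\triangle B'|\bigr)\qquad\text{for all configurations }(A',B').
\end{equation}
If $\mathcal N\ge0$ is Lipschitz with respect to the distance in \eqref{eq:qm}, then minimizers of $\g+\mathcal N$ with $|A|$ and $|B|$ prescribed exist and are quasi-minimizers \cite[Theorem~3.5 and Proposition~4.3]{BC}.

\subsection{Main results}
Let $h^-\le h^+$ be the approximate lower and upper limits of $h$, and let $\overline A,\overline B$ be the supports of $\chi_A,\chi_B$. We define the jump set, the free surface and the set of triple points by
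\[
J_h:=\{h^-<h^+\},\qquad\Gamma:=\{h^-(x)\le y\le h^+(x)\},\qquad T:=\overline A\cap\overline B\cap\Gamma\cap H.
\]
The \emph{singular set} $\Sigma$ is the smallest closed subset of $\T$ such that $h\in W^{2,p}_{\rm loc}(\T\setminus\Sigma)$ for all $p<\infty$. In particular $h$ is locally $C^{1,\alpha}$ outside $\Sigma$ for every $\alpha<1$. We say that \emph{both phases wet the substrate} in the non-generic case
\begin{equation}\label{eq:wet}
\sigma_A+\sigma_{AS}=\sigma_B+\sigma_{BS}\le\sigma_S.
\end{equation}

\begin{theorem}[Partial regularity in any dimension]\label{thm:main}
Let $n\ge2$, let $(A,B)$ be a quasi-minimizer, and set $\lambda:=\Lambda/\min\{\sigma_A,\sigma_B\}$.
\begin{enumerate}
\item \emph{(Continuity)} The profile $h$ is bounded, $\Gamma$ is closed, and $h^-$ is continuous at every point outside $J_h$.
\item \emph{(One-sided minimality)} One has $P(E)\le P(F)+\lambda|E\setminus F|$ for every $F\subset E$ with $E\setminus F$ bounded, whether or not $F$ is a subgraph.
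\item \emph{(Infiltration)} There are $\e_0,r_0>0$, depending only on $n,L,\Lambda$ and the surface tensions, such that for every ball $U_r(z)\subset H$ with $r<r_0$ and for $X\in\{A,B\}$
\[
|X\cap U_r(z)|<\e_0r^n\quad\Longrightarrow\quad|X\cap U_{r/2}(z)|=0.
\]
\item \emph{(Regularity of the interfaces)} One has $\hs^{n-1}(T)=0$. Outside a relatively closed set of dimension at most $n-8$, each of the following sets is a hypersurface of class $W^{2,p}$ for all $p<\infty$:
\begin{itemize}
\item the set $\overline A\cap\overline B\cap\{0<y<h^-(x)\}$, which contains $\hs^{n-1}$-almost all of $\Gamma^{AB}$;
\item the set of those $(x,y)\in\Gamma$ for which $\{x\}\times[h^-(x),y]$ meets neither $T$ nor $S$.
\end{itemize}
\item \emph{(Singular set)} One has $\hs^{n-\frac32}(\Sigma\cap\{h^+>0\})=0$. Unless both phases wet the substrate,
\[
\hs^{n-\frac32}(\Sigma)=0.
\]
\end{enumerate}
\end{theorem}

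In the plane we can describe all the interfaces above the substrate, vertical walls included.

\begin{theorem}[Structure in dimension $n=2$]\label{thm:2d}
Let $n=2$ and let $(A,B)$ be a quasi-minimizer.
\begin{enumerate}
\item \emph{(Finiteness)} One has $\#T\le C(1+|\Omega|)$, where $C$ depends only on $L,\Lambda$ and the surface tensions.
\item \emph{(Regularity)} In $H\setminus T$ the interfaces form a locally finite family of disjoint $C^{1,1}$ curves. Their curvature is at most $\lambda$ on $\Gamma$ and at most $2\Lambda/\sigma_{AB}$ on $\Gamma^{AB}$.
\item \emph{(Young's law)} At each $(x_0,y_0)\in T$ exactly three curves end, one of each type, and they form three positive angles. Let $\xi_A,\xi_B,\xi_{AB}$ be their unit tangents, pointing away from the junction, and let
\[
R:=\sigma_A\xi_A+\sigma_B\xi_B+\sigma_{AB}\xi_{AB}.
\]
If $x_0\notin J_h$, then $R=0$. If $x_0\in J_h$, then $y_0<h^+(x_0)$ and $R=-\mu\nu$, where $\mu\ge0$ and $\nu=\pm e_1$ is the outer normal to $E$ along the wall over $x_0$.
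\end{enumerate}
\end{theorem}

The exponent, the exceptional case \eqref{eq:wet} and the reaction $\mu$ are all unavoidable.

\begin{theorem}[Optimality]\label{thm:ex}
\mbox{}
\begin{enumerate}
\item For every $n\ge2$ and all surface tensions satisfying \eqref{eq:tri}, there is a quasi-minimizer with $h\ge1$ for which the set of points near which $h$ is not Lipschitz has dimension $n-\frac32$.
\item If $\sigma_A=\sigma_B$ and \eqref{eq:wet} holds, there is a quasi-minimizer for which $\Sigma$ has positive Lebesgue measure.
\item If $n=2$, $\sigma_A=\sigma_B$ and $\sigma_{AS}=\sigma_{BS}$, there is a quasi-minimizer having a junction with $\mu>0$.
\end{enumerate}
\end{theorem}

We now outline the proofs. The interior ball condition of \cite{BC} is replaced by the one-sided minimality of Theorem~\ref{thm:main}(ii), a property akin to that of minimizing hulls \cite{HI}. It is obtained from the auxiliary problem that defines the variational mean curvature \cite{BGT}, which here has a subgraph among its solutions. It allows us to eliminate one phase by turning it into the other, as in \cite{Leo} but without moving the free surface. Where only one phase is present, vertical rearrangement removes the constraint, as in \cite[Proposition~4.12]{BC}, and classical theory applies.

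The main difficulty is to bound the set of triple points. Dimension reduction is not available in its usual form, because the local variations behind the monotonicity formula violate the constraint. We count the triple points instead. Each of them carries a cost of order $r^{n-1}$ in a ball of radius $r$ (Lemma~\ref{lem:triple}). The total cost in a layer of vertical thickness $\tau$ around the graph is only $O(\tau)$ (Proposition~\ref{prop:layer}); this estimate is in the spirit of the bound on the contact line in \cite{DM}. Outside an $\hs^{n-3/2}$-null set, the oscillation of $h$ at such points is $o(\sqrt r)$, so we may take $\tau=o(\sqrt r)$. This gives the exponent $n-\frac32$, which is also the one that a Sard-type lemma gives for regular points with a vertical tangent plane.

\subsection{Remarks}
Theorem~\ref{thm:ex}(i) shows that item (ii) of \cite[Theorem~1.1]{BC} needs to be amended. It states that for $n=2$ the profile is locally Lipschitz outside a \emph{finite} set containing its jumps. However, an interior ball condition does not limit the number of vertical tangents. That set can have dimension $\frac12$, and there can be infinitely many jumps (Remark~\ref{rem:jumps}). What is finite is the number of corners of the curve $\Gamma\cap H$. None of the regularity results of \cite{BC} is used below.

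Some questions remain open for $n\ge3$. Theorem~\ref{thm:main} does not give the regularity of the parts of vertical walls that lie directly above a triple point or a contact point with the substrate, and it does not describe the interfaces near $T$. Moreover, we prove infiltration for the void only in semi-infinite cylinders (Proposition~\ref{prop:osc}), whereas \cite{BC} has it in squares for $n=2$. Contact angles with the substrate are not studied here.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:model} rewrites the energy and lists the known results we need. Section~\ref{sec:inf} contains the one-sided minimality and the infiltration properties. Theorems~\ref{thm:main}, \ref{thm:2d} and \ref{thm:ex} are proved in Sections~\ref{sec:reg}, \ref{sec:2d} and \ref{sec:ex}, respectively.

\section{The model}\label{sec:model}

\subsection{Notation}
We refer to \cite{AFP,Mag} for $BV$ functions and sets of finite perimeter. Open balls of $\T\times\R$ and of $\T$ are denoted by $U_r(z)$ and $U'_r(x)$, and $\pi$ is the projection onto $\T$. Lebesgue measure in either space is $|\cdot|$, and $X^{(1)}$ is the set of points of density one of $X$. Unless otherwise stated, the positive constants $C,c,\e_0,r_0$ depend only on $n,L,\Lambda$ and the surface tensions, and $r_0<L/8$.

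For $f\in BV(\T)$, $f\ge0$, let $E_f:=\{y<f(x)\}$ and $\Omega_f:=E_f\cap H$. Every neighbourhood of a point of $\Gamma$ meets both $E$ and its complement in positive measure. Moreover $\Gamma$ agrees with $\partial^*E$ up to an $\hs^m$-null set \cite[4.5.9]{Fed}, and
\begin{equation}\label{eq:proj}
|Dh|(Y)\le\hs^m\bigl(\Gamma\cap\pi^{-1}(Y)\bigr)\qquad\text{for every Borel set }Y\subset\T.
\end{equation}
For a nonnegative measure $\mu=\mu^a\,dx+\mu^s$ on $\T$ we put
\[
\J(\mu;O):=\int_O\bigl(\sqrt{1+(\mu^a)^2}-1\bigr)\,dx+\mu^s(O),\qquad\J(\mu):=\J(\mu;\T).
\]
This quantity is increasing in $\mu$ and additive on mutually singular measures. It also satisfies
\begin{equation}\label{eq:J}
\J(\mu;O)\ge\gamma\mu(O)-\gamma^2|O|\qquad\text{for all }\gamma\in[0,1].
\end{equation}

\subsection{The energy}
Let $X\subset H$ have finite volume and perimeter, and let $\tr X\subset\T$ be its trace on $\{y=0\}$. We define
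\[
\Pi(X):=P(X;H)-|\tr X|=P(X\cup S)-L^m\ge0.
\]
Thus $P(X)=\Pi(X)+2|\tr X|$ and $\Pi(\Omega_f)=\J(|Df|)$. Like the perimeter, $\Pi$ is lower semicontinuous and submodular:
\[
\Pi(X\cup Y)+\Pi(X\cap Y)\le\Pi(X)+\Pi(Y).
\]
For disjoint sets we write $I(X,Y):=\hs^m(\partial^*X\cap\partial^*Y)$, so that
\begin{equation}\label{eq:add}
\Pi(X\cup Y)=\Pi(X)+\Pi(Y)-2I(X,Y).
\end{equation}
By \eqref{eq:tri} there are $a,b,v>0$ with $\sigma_A=a+v$, $\sigma_B=b+v$ and $\sigma_{AB}=a+b$, a standard decomposition for three fluids. Setting $\kappa_A:=\sigma_A+s_A-s_V$ and $\kappa_B:=\sigma_B+s_B-s_V$, we find
\begin{equation}\label{eq:energy}
\g(A,B)=a\Pi(A)+b\Pi(B)+v\Pi(\Omega)+\kappa_A|\tr A|+\kappa_B|\tr B|+s_VL^m.
\end{equation}
Since $\sigma_A+\sigma_{BS}+\sigma_{AB}>\sigma_B+\sigma_{BS}\ge s_V$, we have $\kappa_A\ge0$, with equality exactly when $s_V=\sigma_A+\sigma_{AS}$. The same holds for $B$. Hence \eqref{eq:wet} is equivalent to $\kappa_A=\kappa_B=0$.

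\subsection{Classical results}
A set $X$ is a \emph{$\lambda$-minimizer} in an open set $O$ if $P(X;O)\le P(X';O)+\lambda|X\triangle X'|$ whenever $X\triangle X'\Subset O$. By $\partial X$ we mean the support of $|D\chi_X|$. We use the following facts.

\begin{itemize}
\item[(R1)] \emph{Rearrangement} \cite[Lemma~14.7]{G}. If $S\subset F\subset\{y<t\}$ for some $t$, and $f(x)$ is the length of $\{y>0:(x,y)\in F\}$, then $P(E_f)\le P(F)$.

\item[(R2)] \emph{Regularity} \cite[Theorems~26.5 and 28.1]{Mag}. The boundary of a $\lambda$-minimizer is a $C^{1,\alpha}$ hypersurface, $\alpha<\frac12$, outside a closed set of dimension at most $n-8$, which is empty if $n\le7$. Its mean curvature is bounded by $\lambda$. By elliptic theory it is therefore of class $W^{2,p}$ for all $p<\infty$, and of class $C^{1,1}$ if $n=2$.

\item[(R3)] \emph{Strict maximum principle} \cite{Sim}. If two sets minimize the perimeter in a ball and the regular parts of their boundaries are disjoint, then their boundaries are disjoint in that ball.

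\item[(R4)] \emph{Densities} \cite[Theorem~6.9]{Mat}. If $\mu$ is a finite measure on $\T$, $s>0$, and $Y$ is a Borel set with $\mu(Y)=0$, then $\mu(U'_r(x))=o(r^s)$ as $r\to0$ for $\hs^s$-a.e.\ $x\in Y$.
\end{itemize}

\section{One-sided minimality and infiltration}\label{sec:inf}

From here to the end of Section~\ref{sec:2d}, $(A,B)$ is a fixed quasi-minimizer. We begin with two comparisons; the second is that of \cite[Proposition~4.5]{BC}.

\begin{lemma}\label{lem:comp}
Let $D$ have finite volume and perimeter. If $D\subset\Omega$ and $\Omega\setminus D$ is of the form $\Omega_f$, then
\begin{equation}\label{eq:remove}
v\Pi(D)+\min\{\kappa_A,\kappa_B\}|\tr D|\le C\bigl(I(D,\Omega\setminus D)+|D|\bigr).
\end{equation}
If $D\subset V$ and $\Omega\cup D$ is of the form $\Omega_f$, then
\begin{equation}\label{eq:fill}
P(D)\le C\bigl(I(D,V\setminus D)+|\tr D|+|D|\bigr).
\end{equation}
\end{lemma}

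\begin{proof}
In the first case let $q:=I(D,\Omega\setminus D)$. By \eqref{eq:add} we have $\Pi(X\setminus D)\le\Pi(X)-\Pi(X\cap D)+2q$ for $X\in\{A,B,\Omega\}$. Since $\Pi\ge0$, comparison with $(A\setminus D,B\setminus D)$ gives \eqref{eq:remove}.

In the second case let $q:=I(D,V\setminus D)$, so that $P(D;H)=I(D,A)+I(D,B)+q$. By symmetry assume $I(D,A)\ge I(D,B)$. Then \eqref{eq:add} gives
\[
\Pi(A\cup D)-\Pi(A)\le q,\qquad\Pi(\Omega\cup D)-\Pi(\Omega)\le2q-P(D;H),
\]
and comparison with $(A\cup D,B)$ gives \eqref{eq:fill}.
\end{proof}

The next result is an estimate of De Giorgi type; compare \cite{HKLS} for functions of least gradient. It is important that the vertical scale $\ell$ may be much larger than $r$.

\begin{proposition}[Infiltration in cylinders]\label{prop:osc}
Let $x_0\in\T$, $r<r_0$, $\ell\ge r$ and $k\ge0$. Then
\begin{align*}
\int_{U'_{2r}(x_0)}(k-h)_+\,dx<\e_0r^m\ell\quad&\Longrightarrow\quad h\ge k-\ell\ \text{ a.e.\ in }U'_r(x_0),\\
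\int_{U'_{2r}(x_0)}(h-k)_+\,dx<\e_0r^m\ell\quad&\Longrightarrow\quad h\le k+\ell\ \text{ a.e.\ in }U'_r(x_0).
\end{align*}
Consequently $h$ is bounded, $h^-$ is lower semicontinuous, $h^+$ is upper semicontinuous, and
\begin{equation}\label{eq:osc}
\osc(x_0,r):=\sup_{U'_r(x_0)}h^+-\inf_{U'_r(x_0)}h^-\le C\bigl(r+r^{1-m}|Dh|(U'_{2r}(x_0))\bigr).
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: the two implications.} For $\theta\in[0,1]$ let
\[
Z_\theta:=U'_{(1+\theta)r}(x_0)\times\bigl(-\infty,k-(1-\theta)\ell\bigr),\qquad D_\theta:=V\cap Z_\theta,\qquad\phi(\theta):=|D_\theta|.
\]
Let $w_\theta(x)$ be the length of the vertical section of $D_\theta$ over $x$. Put $\alpha:=|\{w_\theta>0\}|$, and let $\beta$ be the area of the part of the lateral boundary of $Z_\theta$ that lies in $V^{(1)}$. For a.e.\ $\theta$ we have
\[
I(D_\theta,V\setminus D_\theta)=\alpha+\beta,\qquad|\tr D_\theta|\le\alpha,\qquad\phi'=\ell\alpha+r\beta.
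\]
Since $\ell\ge r$, \eqref{eq:fill} gives $P(D_\theta)\le C(\phi'/r+\phi)$. On the other hand, by the Sobolev inequality in $\R^m$,
\[
\phi=\int w_\theta\,dx\le C\alpha^{1/m}|Dw_\theta|(\R^m)\le C\alpha^{1/m}P(D_\theta).
\]
As $\alpha^{1/m}\le Cr$, for $r_0$ small we can absorb $\phi$ and get $P(D_\theta)\le C\phi'/r$. Using $\alpha\le\phi'/\ell$ we obtain $\phi\le C(\phi'/\ell)^{1/m}\phi'/r$, that is,
\[
\phi'\ge c\,(r^m\ell)^{1/n}\phi^{m/n}.
\]
If $\phi(0)>0$, integration gives $\phi(1)\ge c\,r^m\ell$. This is the first implication.

For the second one take $D_\theta:=\Omega\cap\bigl(U'_{(1+\theta)r}(x_0)\times(k+(1-\theta)\ell,\infty)\bigr)$. For $\theta<1$ this set has empty trace, so $P(D_\theta)=\Pi(D_\theta)$, and the same computation applies with \eqref{eq:remove} in place of \eqref{eq:fill}.

\step{Step 2: consequences.} Taking $k=0$ and $\ell$ large shows that $h$ is bounded. If $0\le k<h^-(x_0)$, then $\int_{U'_{2r}(x_0)}(k-h)_+=o(r^m)$. Hence for every $\ell>0$ we have $h^-\ge k-\ell$ near $x_0$, and $h^-$ is lower semicontinuous. Since $h$ is bounded, the same argument applies to $h^+$. Finally, \eqref{eq:osc} follows from the Poincar\'e inequality, with $k$ the mean of $h$ on $U'_{2r}(x_0)$.
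\end{proof}

In particular $\Gamma$ is compact and $\Omega^\circ:=\{0<y<h^-(x)\}$ is open. From now on we identify $h$ with $h^-$.

\begin{proposition}[One-sided minimality]\label{prop:one}
For every $X\subset\Omega$,
\begin{equation}\label{eq:one}
\Pi(\Omega)\le\Pi(X)+\lambda|\Omega\setminus X|.
\end{equation}
Moreover, $P(E)\le P(F)+\lambda|E\setminus F|$ for every $F\subset E$ with $E\setminus F$ bounded.
\end{proposition}

\begin{proof}
Fix $\lambda'>\lambda$ and minimize $\Pi(X)-\lambda'|X|$ among all $X\subset\Omega$. A minimizer exists by the direct method. Vertical rearrangement preserves the volume and the inclusion in $\Omega$, so by (R1) there is a minimizer of the form $G=\Omega_f$. For any $X\subset\Omega$, submodularity and the minimality of $G$ give
\[
\Pi(X\cap G)\le\Pi(X)+\Pi(G)-\Pi(X\cup G)\le\Pi(X)-\lambda'|X\setminus G|.
\]
We apply this to $X=A,B,\Omega$ and use \eqref{eq:energy} with $\kappa_A,\kappa_B\ge0$:
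\[
\g(A\cap G,B\cap G)\le\g(A,B)-\lambda'\bigl(\sigma_A|A\setminus G|+\sigma_B|B\setminus G|\bigr).
\]
Since $\lambda'\min\{\sigma_A,\sigma_B\}>\Lambda$, \eqref{eq:qm} forces $G=\Omega$. Letting $\lambda'\to\lambda$ proves \eqref{eq:one}.

If $F$ is as in the statement, then $P(F\cap S)\ge L^m=P(S)$, so $P(F\cup S)\le P(F)$ by submodularity. It remains to apply \eqref{eq:one} to $X=F\cap H$.
\end{proof}

By \eqref{eq:add}, inequality \eqref{eq:one} can be written as
\begin{equation}\label{eq:trace}
\Pi(D)\le2I(D,\Omega\setminus D)+\lambda|D|\qquad\text{for all }D\subset\Omega\text{ of finite perimeter}.
\end{equation}

\begin{proposition}[Infiltration for $A$ and $B$]\label{prop:inf}
For every $D\subset B$ of finite perimeter,
\begin{equation}\label{eq:swap}
b\Pi(D)+(\kappa_B-\kappa_A)|\tr D|\le2\sigma_{AB}I(D,B\setminus D)+C|D|.
\end{equation}
If $r<r_0$, and either $U_r(z)\subset H$ or $\kappa_B>\kappa_A$, then $|B\cap U_r(z)|<\e_0r^n$ implies $|B\cap U_{r/2}(z)|=0$. The same statements hold with the two phases exchanged.
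\end{proposition}

\begin{proof}
Let $p:=I(D,A)$ and $q:=I(D,B\setminus D)$. The pair $(A\cup D,B\setminus D)$ has the same profile as $(A,B)$, so \eqref{eq:qm} and \eqref{eq:add} give
\[
0\le a\bigl(\Pi(D)-2p\bigr)+b\bigl(2q-\Pi(D)\bigr)+(\kappa_A-\kappa_B)|\tr D|+2\Lambda|D|.
\]
By \eqref{eq:trace} we have $\Pi(D)-2p\le2q+\lambda|D|$, and \eqref{eq:swap} follows.

Now let $D_t:=B\cap U_t(z)$ and $\phi(t):=|D_t|$. Under either assumption the left-hand side of \eqref{eq:swap} is at least $cP(D_t)$. Thus $P(D_t)\le C(\phi'+\phi)$ for a.e.\ $t<r$. For $r_0$ small, the isoperimetric inequality gives $\phi^{m/n}\le C\phi'$. Hence $\phi(r/2)>0$ implies $\phi(r)\ge cr^n$.
\end{proof}

\section{Partial regularity in any dimension}\label{sec:reg}

\subsection{Points with one phase}
Let $\Gm$ be the set of points of $\Gamma$ having a neighbourhood in which $E$ is a $\lambda$-minimizer, without any constraint. Near these points (R2) applies.

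\begin{proposition}\label{prop:two}
Let $z_0=(x_0,y_0)\in\Gamma$. Assume that the segment $\{x_0\}\times[h^-(x_0),y_0]$ does not meet $\overline B$, and that $h^-(x_0)>0$ or $\kappa_A=0$. Then $z_0\in\Gm$. The same holds with the phases exchanged. In particular $z_0\in\Gm$ if this segment meets neither $T$ nor $S$.
\end{proposition}

\begin{proof}
As $h^-$ is lower semicontinuous, the segment is contained in a cylinder $Z=U'_\rho(x_0)\times(t_1,t_2)$ such that $\overline Z\cap\overline B=\emptyset$ and $h\ge t_1$ on $U'_\rho(x_0)$. If $h^-(x_0)>0$ we take $t_1>0$.

Suppose first that $F\supset E$ and $F\setminus E\Subset Z$, and let $f$ be given by (R1). Then $f-h$ is the length of the vertical section of $F\setminus E$. Where it is positive we have $t_1\le h<f\le t_2$. Hence $D:=E_f\setminus E$ is contained in $\overline Z$, and $|D|=|F\setminus E|$. Since $I(D,B)=0$ and $\kappa_A|\tr D|=0$, formulas \eqref{eq:add} and \eqref{eq:energy} give
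\[
\g(A\cup D,B)-\g(A,B)=\sigma_A\bigl(P(E_f)-P(E)\bigr)\le\sigma_A\bigl(P(F)-P(E)\bigr).
\]
Therefore $P(E)\le P(F)+\lambda|F\setminus E|$.

For a general $F$ with $F\triangle E\Subset Z$, apply this to $F\cup E$ and apply Proposition~\ref{prop:one} to $F\cap E$. Adding the two inequalities and using submodularity, we get $P(E)\le P(F)+\lambda|F\triangle E|$.

For the last assertion, the segment is connected and is covered by the closed sets $\overline A$ and $\overline B$. If it avoids their intersection, it avoids one of them.
\end{proof}

The following lemma is a special case of the Sard theorem for Sobolev maps, see \cite{HKK}. We include the short proof.

\begin{lemma}\label{lem:sard}
Let $N$ be the set of points with horizontal normal on a hypersurface of class $W^{2,p}$, $p>m$. Then $\hs^{m-\frac12}(\pi(N))=0$.
\end{lemma}

\begin{proof}
Near a point of $N$, after a horizontal rotation, the hypersurface is $\{x_1=f(x',y)\}$ with $x'\in\R^{m-1}$ and $f\in W^{2,p}$. Let $G(x',y):=(f(x',y),x')$. It suffices to show that $G(K)$ is null for every compact $K\subset\{\partial_yf=0\}$.

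Consider the cubes $Q$ of a grid of small side $\rho$ that meet $K$, and set
\[
\eta_Q:=\Bigl(\rho^{-m}\int_Q|\nabla\partial_yf|^p\Bigr)^{1/p},\qquad d_Q:=\rho^2\eta_Q\le C\rho^{2-m/p}\le\rho.
\]
Here constants may depend on $f$ and $p$. By Morrey's inequality $|\partial_yf|\le C\rho\,\eta_Q$ on $Q$. So $G(Q)$ lies within distance $Cd_Q$ of the image of a face $\{y=\text{const}\}$ of $Q$. If $d_Q=0$, then $G(Q)$ is null. Otherwise it is covered by $C(\rho/d_Q)^{m-1}$ balls of radius $Cd_Q$. By H\"older's inequality,
\[
\hs^{m-\frac12}_\infty(G(K))\le C\sum_Q\rho^{m-1}d_Q^{1/2}=C\sum_Q\rho^m\eta_Q^{1/2}\le C\Bigl(\int_{\bigcup Q}|\nabla\partial_yf|^p\Bigr)^{\frac1{2p}}.
\]
The right-hand side tends to $0$ with $\rho$, because $\nabla\partial_yf=0$ a.e.\ on $K$.
\end{proof}

\subsection{Triple points and contact points}
For a ball $U\subset H$ we measure the failure of outward minimality by
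\[
\Psi(U):=\sup\bigl\{P(E)-P(F):\ F\supset E,\ F\setminus E\Subset U\bigr\}.
\]

\begin{lemma}\label{lem:triple}
There are $\e_1,r_1>0$, possibly depending on $(A,B)$, such that for all $z\in T$ and $r<r_1$ with $U_r(z)\subset H$,
\[
\hs^m\bigl(\Gamma^{AB}\cap U_r(z)\bigr)+\Psi(U_r(z))\ge\e_1r^m.
\]
\end{lemma}

\begin{proof}
Otherwise there are $z_j\in T$ and $r_j\to0$ for which the left-hand side is $o(r_j^m)$. Let $A_j,B_j,\Omega_j$ be the images of $A,B,\Omega$ under $z\mapsto(z-z_j)/r_j$, restricted to the unit ball $U_1$. As in the proof of Proposition~\ref{prop:two}, submodularity, Proposition~\ref{prop:one} and the definition of $\Psi$ give $\delta_j\to0$ such that
\[
P(\Omega_j;U_1)\le P(F;U_1)+\delta_j\qquad\text{whenever }F\triangle\Omega_j\Subset U_1.
\]
We may also assume that $P(A_j;U_\rho)+P(B_j;U_\rho)\le P(\Omega_j;U_\rho)+\delta_j$ for all $\rho<1$.

These perimeters are bounded, so along a subsequence $A_j\to A_\infty$ and $B_j\to B_\infty$ in $L^1$, with disjoint limits. The cut-and-paste argument of \cite[Theorem~21.14]{Mag} is unaffected by the errors $\delta_j$. It shows that $\Omega_\infty:=A_\infty\cup B_\infty$ minimizes the perimeter in $U_1$, and that $P(\Omega_j;U_\rho)\to P(\Omega_\infty;U_\rho)$ for a.e.\ $\rho<1$. For such $\rho$, lower semicontinuity gives
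\begin{equation}\label{eq:split}
P(A_\infty;U_\rho)+P(B_\infty;U_\rho)\le P(\Omega_\infty;U_\rho).
\end{equation}
Thus $\hs^m(\partial^*A_\infty\cap\partial^*B_\infty\cap U_1)=0$. If $X\triangle A_\infty\Subset U_\rho$, then
\[
P(\Omega_\infty;U_\rho)\le P(X\cup B_\infty;U_\rho)\le P(X;U_\rho)+P(B_\infty;U_\rho).
\]
By \eqref{eq:split}, $A_\infty$ minimizes the perimeter in $U_1$. So does $B_\infty$.

By Proposition~\ref{prop:inf}, both sets have volume at least $\e_0\rho^n$ in every $U_\rho$. Being disjoint, they both have the origin on their boundary. By (R3) the two boundaries share a point that is regular for both. Near it they are ordered minimal graphs that touch, so they coincide by the strong maximum principle. This contradicts $\hs^m(\partial^*A_\infty\cap\partial^*B_\infty\cap U_1)=0$.
\end{proof}

\begin{lemma}\label{lem:contact}
Assume that \eqref{eq:wet} fails. Let $x_0\notin J_h$, $h(x_0)=0$ and $(x_0,0)\notin\Gm$. Then $\J(|Dh|;U'_{2r}(x_0))\ge cr^m$ for all $r<r_0$.
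\end{lemma}

\begin{proof}
\textit{Step 1.} We claim that $\sup_{U'_r(x_0)}h^+>\e r$ for a small constant $\e\in(0,1)$. Suppose not. Then $D_t:=\Omega\cap(U'_t(x_0)\times\R)$ satisfies $|D_r|\le C\e r^n$.

If $\kappa_A,\kappa_B>0$, then \eqref{eq:remove} gives $P(D_t)\le C(\phi'+\phi)$ for $\phi(t):=|D_t|$. As in Proposition~\ref{prop:inf} we get $|D_{r/2}|=0$ if $\e$ is small, so $E=S$ near $(x_0,0)$. Otherwise we may assume $\kappa_A=0<\kappa_B$. Then Proposition~\ref{prop:inf} gives $(x_0,0)\notin\overline B$, and Proposition~\ref{prop:two} applies. In both cases $(x_0,0)\in\Gm$, a contradiction.

\step{Step 2.} Let $\rho:=\e r/4$ and let $k$ be the mean of $h$ on $U'_{2r}(x_0)$. We use Proposition~\ref{prop:osc} with radius $\rho$ and $\ell=\rho$. If $k\ge2\rho$, then $h^+(x_0)<k-\rho$, so $\int_{U'_{2\rho}(x_0)}(k-h)_+\ge\e_0\rho^n$. If $k<2\rho$, Step~1 provides $x_1\in U'_r(x_0)$ with $h^+(x_1)>k+\rho$, so $\int_{U'_{2\rho}(x_1)}(h-k)_+\ge\e_0\rho^n$.

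In both cases the Poincar\'e inequality gives $|Dh|(U'_{2r}(x_0))\ge cr^m$. We conclude by \eqref{eq:J} with $\gamma$ small.
\end{proof}

\subsection{Layer estimates}

\begin{lemma}\label{lem:shave}
Let $\Omega'=\Omega_f\subset\Omega$ satisfy $\Pi(\Omega')\le\Pi(\Omega)$. Then for every open set $O$ with $|O\cap\Omega'|=0$,
\[
\hs^m(\Gamma^{AB}\cap O)\le C|\Omega\setminus\Omega'|.
\]
\end{lemma}

\begin{proof}
Let $\delta:=|\Omega\setminus\Omega'|$, and for $X\subset\Omega$ let $d_X:=\Pi(X)-\Pi(X\cap\Omega')$. By assumption $d_\Omega\ge0$. By submodularity and \eqref{eq:one},
\[
d_X\ge\Pi(X\cup\Omega')-\Pi(\Omega')\ge\Pi(\Omega)-\lambda\delta-\Pi(\Omega')\ge-\lambda\delta.
\]
Comparison with $(A',B'):=(A\cap\Omega',B\cap\Omega')$ gives $ad_A+bd_B+vd_\Omega\le\Lambda\delta$. Together these inequalities imply $d_A,d_B\le C\delta$. By \eqref{eq:add},
\[
2\bigl(I(A,B)-I(A',B')\bigr)=d_A+d_B-d_\Omega\le C\delta.
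\]
Finally, $\partial^*A'\cap\partial^*B'$ is contained in $\Gamma^{AB}\setminus O$ up to an $\hs^m$-null set.
\end{proof}

\begin{proposition}[Layer estimates]\label{prop:layer}
Let $\tau>0$. If $U^1,\dots,U^N\subset H$ are disjoint balls contained in $\{|y-h(x)|<\tau\}$, then
\begin{equation}\label{eq:layer1}
\sum_{i=1}^N\Bigl(\hs^m(\Gamma^{AB}\cap U^i)+\Psi(U^i)\Bigr)\le C\tau.
\end{equation}
If $O\subset\T$ is open and $h\le\tau$ on $O$, then
\begin{equation}\label{eq:layer2}
\J(|Dh|;O)\le C\tau.
\end{equation}
\end{proposition}

\begin{proof}
Let $f:=(h-\tau)_+$, so that $|Df|\le|Dh|$ and $|\Omega\setminus\Omega_f|\le L^m\tau$. Lemma~\ref{lem:shave} bounds the sum of the first terms in \eqref{eq:layer1}. Since $f=0$ on $O$, \eqref{eq:one} gives
\[
\J(|Dh|;O)\le\Pi(\Omega)-\Pi(\Omega_f)\le\lambda L^m\tau,
\]
which is \eqref{eq:layer2}.

Now let $F_i\supset E$ with $F_i\setminus E\Subset U^i$, and put $F:=\bigcup_iF_i$. Then $E-\tau e_n\subset F-\tau e_n\subset E$. So an outward perturbation of $E$ becomes an inward one after translation, and Proposition~\ref{prop:one} yields
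\[
\sum_i\bigl(P(E)-P(F_i)\bigr)=P(E)-P(F-\tau e_n)\le\lambda L^m\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items (i), (ii) and (iii) are contained in Propositions~\ref{prop:osc}, \ref{prop:one} and \ref{prop:inf}.

\step{Step 1: the interfaces.} Almost every point of $\Gamma\cap H$, with respect to $\hs^m$, lies in $\Gamma^A$ or in $\Gamma^B$. At such a point the other phase has density zero, so it is absent nearby by Proposition~\ref{prop:inf}. Hence $\hs^m(T)=0$.

Since $E$ has density one on $\Gamma^{AB}$, we have $\hs^m(\Gamma^{AB}\cap\Gamma)=0$. Thus $\Omega^\circ$ contains almost all of $\Gamma^{AB}$. In this open set the phases can be exchanged freely, so $A$ is a $(2\Lambda/\sigma_{AB})$-minimizer there. Item (iv) now follows from (R2) and Proposition~\ref{prop:two}.

\step{Step 2: decomposition of $\Sigma$.} Let $s:=m-\frac12$. The set $J_h$ is $\sigma$-finite for $\hs^{m-1}$, hence $\hs^s$-null. For $x\notin J_h$ write $z(x):=(x,h(x))$.

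If $z(x)\in\Gm$ is a regular point with non-horizontal normal, then $x\notin\Sigma$, because $h$ is continuous at $x$. By (R2) and Lemma~\ref{lem:sard}, the set of $x\in\Sigma\setminus J_h$ with $z(x)\in\Gm$ is therefore $\hs^s$-null. By Proposition~\ref{prop:two}, every other point of $\Sigma\setminus J_h$ belongs to one of the Borel sets
\[
Y_1:=\{x\notin J_h:z(x)\in T\},\qquad Y_0:=\{x\notin J_h:h(x)=0,\ z(x)\notin\Gm\}.
\]
Let $Y$ be $Y_1$, or $Y_0$ if \eqref{eq:wet} fails. It remains to prove that $\hs^s(Y)=0$.

\step{Step 3: the oscillation on $Y$.} We have $|Dh|(Y_1)=0$ by \eqref{eq:proj} and Step~1. We also have $|Dh|(Y_0)=0$ by the coarea formula, since $Y_0$ does not meet the boundary of $\{h>t\}$ for $t\ne0$. By (R4) and \eqref{eq:osc},
\begin{equation}\label{eq:sqrt}
\osc(x,r)=o(\sqrt r)\quad\text{as }r\to0,\qquad\text{for $\hs^s$-a.e.\ }x\in Y.
\end{equation}

\step{Step 4: counting.} Fix $\eta>0$. Let $Y^j$ be the set of $x\in Y$ such that $\osc(x,2r)\le\eta\sqrt r$ for all $r<1/j$. When $Y=Y_1$ we also require $h(x)>1/j$. For small $r$, take a maximal family of disjoint balls $U'_{2r}(x_1),\dots,U'_{2r}(x_N)$ with centres in $Y^j$, and let $\tau:=\eta\sqrt r+r$.

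If $Y=Y_1$, the balls $U_r(z(x_i))$ are disjoint and lie in $H\cap\{|y-h(x)|<\tau\}$, so Lemma~\ref{lem:triple} and \eqref{eq:layer1} apply. If $Y=Y_0$, then $h\le\tau$ on each $U'_{2r}(x_i)$, so Lemma~\ref{lem:contact} and \eqref{eq:layer2} apply. In both cases
\begin{equation}\label{eq:count}
Nr^m\le C_1\tau,
\end{equation}
with $C_1$ independent of $\eta,j,r$. The balls $U'_{4r}(x_i)$ cover $Y^j$, and $Nr^s\le C_1(\eta+\sqrt r)$. Letting $r\to0$ gives $\hs^s(Y^j)\le CC_1\eta$.

The sets $Y^j$ increase, and by \eqref{eq:sqrt} they exhaust $\hs^s$-almost all of $Y$. Thus $\hs^s(Y)\le CC_1\eta$ for every $\eta>0$, which proves (v).
\end{proof}

\begin{remark}
The exponent $n-\frac32$ is due only to steepness. If $\osc(x,r)=O(r)$, then $z(x)$ cannot be a regular point with horizontal normal, and \eqref{eq:count} can be used with $\tau=O(r)$. Hence, among the singular points considered in (v), those at which $h$ is pointwise Lipschitz form a $\sigma$-finite set for $\hs^{n-2}$.
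\end{remark}

\section{Structure of quasi-minimizers in dimension 2}\label{sec:2d}

Let $n=2$. Then $h^\pm(x)$ are the one-sided limits of $h$ at $x$, in some order, and $\Gamma$ is a simple closed curve of finite length. We orient it so that $x$ is nondecreasing. By Theorem~\ref{thm:main}(iv) and (R2), the components of $\partial A\cap\Omega^\circ$ are $C^{1,1}$ curves of finite total length, with curvature at most $2\Lambda/\sigma_{AB}$. We call them \emph{inner curves}. Each of them is either closed or an open arc whose two ends converge to points of $\Gamma\cup\{y=0\}$.

\begin{proposition}[Finiteness]\label{prop:finite}
At most $C(1+|\Omega|)$ ends of inner curves lie on $\Gamma$, and $T$ is the set of their limit points in $H$. For every $\delta>0$, only finitely many inner curves meet $\{y>\delta\}$.
\end{proposition}

\begin{proof}
\textit{Step 1: erosion of the film.} For small $\e>0$ let $g(x):=\min_{|x'-x|\le\e}h(x')$ and $f:=(g-\e)_+$. We claim that, for $0<x_2-x_1<\e$,
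\[
g(x_2)-g(x_1)\le(Dh)^+([x_1-\e,x_2-\e]),\qquad g(x_1)-g(x_2)\le(Dh)^-([x_1+\e,x_2+\e]).
\]
Indeed, let $g(x_1)=h(x')$ with $|x'-x_1|\le\e$. If $x'\ge x_2-\e$, then $g(x_2)\le g(x_1)$. Otherwise $g(x_2)-g(x_1)\le h(x_2-\e)-h(x')\le(Dh)^+([x',x_2-\e])$. The second inequality is symmetric.

Thus the positive and negative parts of $Dg$ are bounded by translates of those of $Dh$. It follows that
\[
\Pi(\Omega_f)\le\J((Dg)^+)+\J((Dg)^-)\le\J((Dh)^+)+\J((Dh)^-)=\Pi(\Omega).
\]
By \eqref{eq:J} and by \eqref{eq:one} with $X=\emptyset$, we have $|Dh|(\T)\le\Pi(\Omega)+L\le\lambda|\Omega|+L$. Hence
\[
|\Omega\setminus\Omega_f|\le\e L+2\e|Dh|(\T)\le C(1+|\Omega|)\e.
\]
The open $\e$-neighbourhood $O_\e$ of $\Gamma$ does not meet $\Omega_f$. Lemma~\ref{lem:shave} then gives
\[
\hs^1(\Gamma^{AB}\cap O_\e)\le C(1+|\Omega|)\e.
\]

\step{Step 2: conclusion.} Given $N$ ends on $\Gamma$, for small $\e$ the corresponding terminal subarcs of length $\e$ are disjoint and lie in $O_\e$. Hence $N\le C(1+|\Omega|)$.

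An inner curve that meets $\{y>\delta\}$ and has no end on $\Gamma$ either reaches the substrate or is closed. In the first case its length is at least $\delta$. In the second it is at least $\min\{L,\pi\sigma_{AB}/\Lambda\}$. So there are finitely many such curves.

Consequently, if $z\in\Gamma\cap H$ is not the limit of an end, no inner curve enters a neighbourhood of $z$. As $\Gamma$ is a simple curve, $\Omega^\circ$ is locally connected at $z$. Thus only one phase is present near $z$, and $z\notin T$. Conversely, the limit in $\Gamma\cap H$ of an end clearly belongs to $T$.
\end{proof}

Suppose that near a point $z\in\Gamma\cap H$ the curve $\Gamma$ consists of two arcs that are $C^1$ up to $z$. Then
\begin{equation}\label{eq:corner}
\text{the opening angle of $\Omega$ at $z$ is at least $\pi$.}
\end{equation}
Indeed, if it were $\theta<\pi$, we could cut off a curvilinear triangle $D$ by a segment joining the points of the two arcs at distance $r$ from $z$. Then \eqref{eq:trace} would give $2r\le2r\sin(\theta/2)+o(r)$, which is false for small $r$.

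\begin{proposition}[Regularity of the free surface]\label{prop:arcs}
Near each point of $(\Gamma\cap H)\setminus T$, the curve $\Gamma$ is of class $C^{1,1}$ with curvature at most $\lambda$.
\end{proposition}

\begin{proof}
Let $z=(x_0,y_0)$ be such a point. If $y_0=h^-(x_0)$, we use Proposition~\ref{prop:two} and (R2). If $h^-(x_0)<y_0<h^+(x_0)$, then $\Gamma$ is straight near $z$.

Let $z$ be the upper end of a wall, say with $h(x_0-)=y_0>h(x_0+)$. For $x<x_0$ close to $x_0$, the whole set $\Gamma\cap\pi^{-1}(x)$ is close to $z$, so it avoids $T$ and $S$. By Proposition~\ref{prop:two}, the arc to the left of $z$ has curvature at most $\lambda$, and is therefore $C^1$ up to $z$. Near $z$ the film lies in $\{x\le x_0\}$, so its opening angle is at most $\pi$. By \eqref{eq:corner} it equals $\pi$, and the arc joins the wall with matching tangent.
\end{proof}

\begin{proposition}[Triple junctions]\label{prop:young}
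Item (iii) of Theorem~\ref{thm:2d} holds.
\end{proposition}

\begin{proof}
Let $z=(x_0,y_0)\in T$. Two arcs of $\Gamma$ and $k\ge1$ inner arcs end at $z$, and all of them are $C^{1,1}$ up to $z$. They divide a small disc into a sector of $V$ and $k+1$ sectors filled alternately by $A$ and $B$. The closed tangent cone of the void sector contains $e_2$. Let $R$ be the sum of the $k+2$ unit tangents, pointing away from $z$ and weighted by their surface tensions.

\step{Step 1: angles.} Every sector of $A$ or $B$ has positive opening. Otherwise its intersection $D$ with $U_r(z)$ would have $P(D)\ge2r$, while the circular part of $\partial D$ would have length $o(r)$. This contradicts \eqref{eq:swap}.

A sector bounded by two inner arcs has opening at least $\pi$. Otherwise we cut off its tip by a segment at distance $r$ and give the tip to the other phase. This gains a length of order $r$ and changes the areas by $O(r^2)$.

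\step{Step 2: first variations.} Let $0<\rho<\delta$ be small. Take smooth cut-off functions $\zeta(x)$ and $\vartheta(y)$ with values in $[0,1]$ such that:
\begin{itemize}
\item $\zeta(x_0)=1$, and $\zeta=0$ for $|x-x_0|\ge\rho$;
\item $\vartheta=1$ for $|y-y_0|\le\delta$, $\vartheta=0$ for $|y-y_0|\ge2\delta$, and $\vartheta$ is nonincreasing in $|y-y_0|$.
\end{itemize}
For a unit vector $d$ let $\Phi_t(x,y):=(x,y)+t\zeta(x)\vartheta(y)d$. Integrating by parts along the arcs and using the curvature bounds, we see that $\Phi_t$ changes the interfacial energy by $t(-R\cdot d+O(\delta))+o(t)$. The symmetric differences in \eqref{eq:qm} are $t\,O(\delta)$, and the terms $O(\delta)$ are uniform in $\rho$.

Call $d$ \emph{admissible} if, for arbitrarily small $\delta$, one can choose $\rho$ so that $\Phi_t(E)$ is a subgraph for all small $t>0$. Then
\begin{equation}\label{eq:first}
R\cdot d\le0\qquad\text{for every admissible }d.
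\end{equation}
The directions $\pm e_2$ are always admissible, so $R\cdot e_2=0$.

\step{Step 3: there are three arcs.} By Step~1, $k\ge3$ is impossible. If $k=2$, the two inner arcs bound a sector of opening at most $\pi$ which contains the void sector, and the latter has opening less than $\pi$. The two arcs of $\Gamma$ have the same surface tension.

Now, the sum of the two unit vectors bounding a sector of opening $\theta\le\pi$ has scalar product at least $2\cos^2(\theta/2)$ with each unit vector in that sector. Hence $R\cdot e_2>0$, a contradiction. So $k=1$.

If the void sector had zero opening, then $\xi_A=\xi_B=e_2$ and $R\cdot e_2\ge\sigma_A+\sigma_B-\sigma_{AB}>0$. Hence all three angles are positive.

\step{Step 4: horizontal variations.} Parametrize $\Gamma$ by arc length. For $d=\pm e_1$, the abscissa along $\Phi_t(\Gamma)$ has derivative
\[
\dot x\,(1\pm t\zeta'\vartheta)\pm t\zeta\vartheta'\dot y.
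\]
Thus $\pm e_1$ is admissible provided that $\pm\zeta\vartheta'\dot y\ge0$ along $\Gamma$.

If $x_0\notin J_h$, then for small $\rho$ we have $\zeta\vartheta'=0$ on $\Gamma$. Both signs are admissible, and $R=0$.

Let $x_0\in J_h$. By reflection assume $h(x_0-)>h(x_0+)$, so that $\nu=e_1$ and $\dot y=-1$ on the wall. If $\delta$ and then $\rho$ are small, $\zeta\vartheta'$ vanishes on $\Gamma$ outside this wall. On the wall, $\vartheta'\dot y$ is nonnegative above $z$ and nonpositive below $z$. We distinguish two cases.

If $z$ is the lower end of the wall, then $e_1$ is admissible, and $R\cdot e_1\le0$.

Otherwise the tangent cone of the void contains the right half-plane, and by \eqref{eq:corner} it equals this half-plane. Then $\xi_A,\xi_B$ are vertical, and by Step~1 we get $R\cdot e_1=\sigma_{AB}\,\xi_{AB}\cdot e_1<0$. If $z$ were the upper end of the wall, $-e_1$ would be admissible, contradicting \eqref{eq:first}.
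\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
Item (i) follows from Proposition~\ref{prop:finite}, item (ii) from Propositions~\ref{prop:finite} and \ref{prop:arcs}, and item (iii) is Proposition~\ref{prop:young}.
\end{proof}

\section{Optimality of the results}\label{sec:ex}

In this section constants may depend on the configuration $(A,B)$ under construction. A competitor is denoted by $(A',B')$, its film by $\Omega'$, and $\delta:=|A\triangle A'|+|B\triangle B'|$. We use two observations.

First, let $\partial X\cap O$ be a compact $C^{1,1}$ hypersurface, with $O$ open. Its normal extends to a Lipschitz field of length at most one with compact support in $O$. By the divergence theorem,
\begin{equation}\label{eq:cal}
P(X';O)\ge P(X;O)-C|X\triangle X'|\qquad\text{for all }X'.
\end{equation}
Second, the vertical sections of $\Omega'$ are intervals. By slicing, almost every vertical line that meets both $A'$ and $B'$ in positive length crosses $\partial^*A'\cap\partial^*B'$ between those parts.

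\begin{proof}[Proof of Theorem~\ref{thm:ex}]
\textit{Step 1: a singular set of dimension $n-\frac32$.} Let $K\subset[0,1]$ be the Cantor set obtained by removing, at stage $j$, a central open interval of length $\ell_j:=c_02^{-j}j^{-2}$ from each of the $2^{j-1}$ remaining intervals. Let
\[
f(t):=\int_0^t\dist(t',K)\,dt',
\]
with $c_0$ so small that $f(1)<L/2$. Then $f\in C^{1,1}$ is strictly increasing, and $f'=0$ on $K$. The set $f(K)$ is a symmetric Cantor set whose $2^j$ intervals of stage $j$ have length
\[
\tfrac14\sum_{i>j}2^{i-j-1}\ell_i^2\asymp4^{-j}j^{-4}.
\]
Hence it has Hausdorff dimension $\frac12$.

Extend the curve $t\mapsto(f(t),1+t)$ to an $L$-periodic $C^{1,1}$ curve bounding the subgraph of a function $h(x_1)\ge1$, and regard $h$ as a function on $\T$. It is not Lipschitz near any point with $x_1\in f(K)$, and these points form a set of dimension $n-\frac32$. The opposite bound on the dimension will follow from Theorem~\ref{thm:main}. Let $B$ be a small ball with closure in $\{\frac12<y<1\}$, and let $A:=\Omega\setminus B$.

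We check \eqref{eq:qm}. In $O:=\{y>\frac12\}$ the energy is $aP(A;O)+bP(B;O)+vP(\Omega;O)$, and \eqref{eq:cal} applies to each term. In $\{0\le y\le\frac12\}$ the energy of $(A,B)$ is $s_AL^m$. Outside a set of $x\in\T$ of measure at most $2\delta$, the segment $\{x\}\times(0,\frac12)$ meets $A'$ in positive length. For a.e.\ such $x$, either $x\in\tr A'$, or $x\in\tr B'$ and the segment crosses $\partial^*A'\cap\partial^*B'$. Since $s_B+\sigma_{AB}\ge s_A$, the energy of $(A',B')$ in this strip is at least $s_A(L^m-2\delta)$. This proves (i).

\step{Step 2: two wetting phases.} Let $\sigma:=\sigma_A=\sigma_B$ and $\kappa_A=\kappa_B=0$. Up to an additive constant,
\[
\g(A',B')=\sigma\Pi(\Omega')+\sigma_{AB}I(A',B').
\]
Let $w\in C^{1,1}(\T)$ satisfy $2\sigma|\nabla w|\le\sigma_{AB}$. Set $h:=|w|$, $A:=\Omega_{w_+}$ and $B:=\Omega_{w_-}$, and define
\[
W:=\sqrt{1+|\nabla w|^2},\qquad\xi^\pm:=\frac{(\mp\nabla w,1)}{W}.
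\]
These are Lipschitz unit fields with $|\xi^+-\xi^-|\le\sigma_{AB}/\sigma$. By the divergence theorem,
\begin{align*}
\int_{A'}\dive\xi^++\int_{B'}\dive\xi^-
&\le P(\Omega';H)+\frac{\sigma_{AB}}{\sigma}I(A',B')-\int_{\tr\Omega'}\frac{dx}{W}\\
&\le\Pi(\Omega')+\frac{\sigma_{AB}}{\sigma}I(A',B')+\int_\T\Bigl(1-\frac1W\Bigr)dx.
\end{align*}
For $(A,B)$ both inequalities are equalities, because $I(A,B)=0$ and $W=1$ a.e.\ on $\{w=0\}$. As $\dive\xi^\pm$ is bounded, $(A,B)$ is a quasi-minimizer.

Now fix a Cantor set $K'\subset\R/L\mathbb Z$ of positive measure, and $\beta\in C_c^\infty(-\frac12,\frac12)$ with $\beta(0)=0\ne\beta'(0)$. Let $w=w(x_1)$ vanish on $K'$. On each gap of $K'$, with centre $t$ and length $\ell$, set
\[
w(x_1):=c_0\,\ell^2\beta\bigl((x_1-t)/\ell\bigr),
\]
with $c_0$ small. Then $w\in C^{1,1}$, and $h$ has a corner at the centre of every gap. Since $\Sigma$ is closed, it contains $\{x_1\in K'\}$. This proves (ii).

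\step{Step 3: a junction violating Young's law.} Let $n=2$, $\sigma:=\sigma_A=\sigma_B$ and $\kappa:=\kappa_A=\kappa_B$. Up to a constant,
\[
\g(A',B')=\sigma\Pi(\Omega')+\sigma_{AB}I(A',B')+\kappa|\tr\Omega'|.
\]
Fix an interval $Q\subset\T$ of length $L/2$. Choose $h$ so that $\Gamma$ is a $C^{1,1}$ curve, $h\ge4$ in $Q$, and $1\le h\le2$ outside $Q$. Let $B:=\Omega\cap\{y>3\}$ and $A:=\Omega\setminus B$.

By \eqref{eq:cal} applied to $E$ we have $\Pi(\Omega')\ge\Pi(\Omega)-C\delta$, and clearly $|\tr\Omega'|\ge L-\delta$. The points of $Q$ over which $A'$ or $B'$ is missing form a set of measure at most $\delta$. Hence $I(A',B')\ge|Q|-\delta=I(A,B)-\delta$, and $(A,B)$ is a quasi-minimizer. At each of its two junctions $\xi_A=-\xi_B$, so $\mu=\sigma_{AB}$. This proves (iii).
\end{proof}

\begin{remark}\label{rem:jumps}
In Step~1 we may replace $K$ by its union with one gap of each stage. The proof of quasi-minimality is unchanged, and $h$ then has infinitely many jumps. Moreover, each of the examples above minimizes $\g+\mathcal N$ under its own volume constraints, for the choice $\mathcal N(A',B'):=\Lambda(|A\triangle A'|+|B\triangle B'|)$, which satisfies the assumptions of \cite{BC}. So Theorems~\ref{thm:main} and \ref{thm:2d} are optimal, in the sense of Theorem~\ref{thm:ex}, also among the minimizers considered there.
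\end{remark}

\end{document}
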